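# Sharp Dynamical Phase Transition and Scalable Spin Squeezing in Sideband XXZ Simulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motional sidebands turn a thermal trapped gas into an XXZ spin model with strongly inhomogeneous couplings. We show that global pulses make this simulator collective in a provable sense, for every configuration of occupied modes. At weak easy-axis anisotropy, the mean-field dynamical phase transition of the Lipkin-Meshkov-Glick (LMG) model stays sharp over infinite time and is located without a fitted parameter. At any accessible easy-plane anisotropy, the exact quantum dynamics reaches spin squeezing $\xi^2=O(N^{-2/3})$, compared with the $N^{-0.067}$ estimated earlier for this platform. The squeezing result holds for a general class of dense, disordered XXZ magnets.

---

Trapped gases above quantum degeneracy are attractive simulators of quantum magnetism. Their motional eigenstates act as lattice sites, and contact interactions couple every pair of sites [1–3]. They give access to dynamical phase transitions (DPTs) [4,5] and potentially to spin squeezing [6,7]. Both phenomena are best understood for a single collective spin, whereas the couplings in a thermal gas vary widely from pair to pair.

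Chu, Will, Arlt, Klempt and Rey [1] used a motional sideband to generate a large Ising coupling in $^{87}$Rb, and observed lineshapes associated with the DPT of the LMG model. Matching the LMG phase boundary required rescaling the interaction by 0.56, and the survival of the transition under inhomogeneity was supported by finite-time simulations. Their calculated squeezing saturated near 6 dB. Even without longitudinal fields it scaled only as $\xi^2\propto N^{-0.067}$.

Exchange interactions are known to protect collective dynamics [2,8,9], and pulse sequences are a standard way to tune anisotropy [10,11]. Numerical and spin-wave studies predict that well-connected easy-plane magnets squeeze as one-axis twisting (OAT) does [12–15], including on inhomogeneous graphs [16]. Disorder and engineered gap protection have also been studied recently [17,18]. To our knowledge, the OAT scaling has not been proved for dense inhomogeneous XXZ couplings at an anisotropy independent of $N$.

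In this Letter we give such a proof, and we prove that the DPT stays sharp at fixed inhomogeneity. We also verify the hypotheses of both results for the sideband couplings of $^{87}$Rb. All derivations are in the Supplemental Materials.

We adopt the spin model of Ref. [1], in which atoms stay in their modes and no mode is doubly occupied. For the blue $Z$-sideband, site $i$ carries the states $|{\downarrow};n_i^X,n_i^Y,n_i^Z\rangle$ and $|{\uparrow};n_i^X,n_i^Y,n_i^Z+1\rangle$. With $\hbar=1$,

$$H_{\rm int}=\sum_{i\ne j}\big(J_{ij}\,\mathbf S_i\cdot\mathbf S_j+\chi_{ij}S_i^zS_j^z\big)+\sum_iB_iS_i^z .\tag{1}$$

A finite trap depth restricts the modes to $0\le n^\alpha<L_\alpha$. We define

$$\nu=\frac{N}{L_XL_YL_Z},\qquad U_0=\frac{U_{\uparrow\downarrow}}{(2\pi)^{3/2}\ell_X\ell_Y\ell_Z},\qquad \rho=\frac{NU_0}{\sqrt{L_XL_YL_Z}},$$

where $\ell_\alpha$ are the oscillator lengths and $U_{\uparrow\downarrow}$ is the interstate contact strength. At fixed depth in units of $k_BT$, $\nu$ is proportional to the phase-space density and $\rho$ to the mean-field energy. For $^{87}$Rb with $L_Z\le1000$, every configuration satisfies

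$$J_{ij}>0,\quad \chi_{ij}\ge\frac{\rho}{200N},\quad \sum_j(J_{ij}+\chi_{ij})\le\frac{24\rho}{\nu},\quad \sum_{ij}(J_{ij}+\chi_{ij})^2\le \frac{C\rho^2}{\nu^2}.\tag{2}$$

For comparison, Ref. [1] has $k_BT/\omega_Z\approx46$. Large $N$ is taken at fixed $\nu$ by increasing $L_XL_Y$.

We assume ideal, mode-independent spin rotations, as in the squeezing protocol of Ref. [1]. Let the pulses hold the Ising axis along $z$ for a fraction $(1+2\lambda)/3$ of each cycle, and along each of $x$ and $y$ for a fraction $(1-\lambda)/3$. Both orientations of each axis are used equally, so the fields $B_i$ cancel. In the fast-cycle limit,

$$H_\lambda=\sum_{i\ne j}\big(g_{ij}\,\mathbf S_i\cdot\mathbf S_j+\lambda\chi_{ij}S_i^zS_j^z\big),\qquad g_{ij}=J_{ij}+\frac{1-\lambda}{3}\chi_{ij},\tag{3}$$

with $-\tfrac12\le\lambda\le1$. The interaction of Ref. [1] is the endpoint $\lambda=1$.

To probe the DPT we take $\lambda>0$, start with all spins down, and add a weak drive $\lambda\sum_i(\Omega_iS_i^x-\delta_iS_i^z)$ synchronized with the pulses. Let $\Omega>0$ and $\delta$ be the averages of $\Omega_i$ and $\delta_i$, and let $N\chi=N^{-1}\sum_{ij}\chi_{ij}$. The mean-field equations for the unit vectors $\mathbf s_i=(x_i,y_i,z_i)$ are

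$$\dot{\mathbf s}_i=\Big[\sum_jg_{ij}\mathbf s_j+\lambda\Big(\Omega_i,\,0,\,\sum_j\chi_{ij}z_j-\delta_i\Big)\Big]\times\mathbf s_i .\tag{4}$$

Write $\mathbf s=(x,y,z)$ for the average of the $\mathbf s_i$, so the excitation fraction is $(1+z)/2$.

In the LMG model the DPT is a jump of the turning point of $z$ [1,5], and it exists for $N\chi/\Omega>8\sqrt3/9$. The critical detuning is

$$\delta_c=q(z_c),\qquad q(z)=\Omega\sqrt{\frac{1-z}{1+z}}-\frac{N\chi}{2}(1-z),\tag{5}$$

where $z_c<1/2$ solves $(1+z)^3(1-z)=4\Omega^2/(N\chi)^2$. The turning point jumps from $z_c$ to the far end $z_f$ of the separatrix. For the inhomogeneous model we use $z_*=\sup_{t\ge0}z(t)$.

**Result 1.** *Suppose that $g_{ij}\ge\Delta/N$, and that $\sum_j|\chi_{ij}|$, $(\sum_{ij}\chi_{ij}^2)^{1/2}$, $|\Omega_i|$ and $|\delta_i-\delta|$ are at most $\Lambda$. Let $N\chi/\Omega>8\sqrt3/9$ and $0<\eta<(z_f-z_c)/2$. There are $\lambda_0,\gamma_0,C>0$, depending only on $\Delta,\Lambda,N\chi,\Omega,\eta$, such that for $0<\lambda\le\lambda_0$ and $|\delta-\delta_c|\le\gamma_0$:*

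*(a) $z_*<z_c$ if $\delta\ge\delta_c+C\lambda$;*

*(b) $z_*\ge z_f-\eta$ if $\delta\le\delta_c-C\lambda\ln^2\lambda$;*

*(c) $z_*$ never lies in $(z_c+\eta,\,z_f-\eta)$.*

Hence $z_*(\delta)$ has a discontinuity of size at least $z_f-z_c-2\eta$, located within $C\lambda\ln^2\lambda$ of Eq. (5). This holds at fixed $\lambda$, uniformly in $N$, even when $\chi_{ij}$ and $\Omega_i$ vary by large factors. Equation (2) supplies the hypotheses on the couplings.

Two further statements hold at fixed $\delta\ne\delta_c$. As $\lambda\to0$, the excitation fraction averaged over $1\ll\Omega\lambda t\ll\lambda^{-1/2}$ converges to the LMG order parameter. For $\delta>\delta_c$, small $\lambda$ and large $N$, the exact quantum dynamics obeys

$$\Pr\big[\,2S^z/N\ge z_c\ \text{at time } t\,\big]\le C\lambda t/N .\tag{6}$$

We now turn to squeezing, with no drive and with the initial state $\psi$ polarized along $x$. Consider the general model

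$$H=\sum_{i<j}\Big[G_{ij}\big(\tfrac14-\mathbf S_i\cdot\mathbf S_j\big)+K_{ij}S_i^zS_j^z\Big].\tag{7}$$

Define the matrix $\mathcal B$ by $\mathcal B_{ii}=\sum_jG_{ij}$ and $\mathcal B_{ij}=K_{ij}-G_{ij}$ for $i\neq j$. Set $\kappa=N/(\mathbf 1^T\mathcal B^{-1}\mathbf 1)$.

**Result 2.** *Suppose that $\Delta/N\le K_{ij}\le G_{ij}$ and $\sum_{ij}G_{ij}^2\le\Gamma^2$, with $R=\Gamma/\Delta\ge1$. Then $\Delta/2\le\kappa\le\Gamma$, and for all $t\ge0$ the Heisenberg operators obey*

$$\big\|\big(S^\pm(t)-S^\pm e^{\pm i\kappa tS^z/N}\big)\psi\big\|\le C\big(R^{3/2}\sqrt N+R^3\Gamma t\big).\tag{8}$$

*If $N\ge CR^{15}$, the Wineland squeezing parameter [6] at $\kappa t=N^{1/3}$ satisfies*

$$\xi^2\le CR^3N^{-2/3}.\tag{9}$$

*Here $C$ denotes universal constants.*

Equation (8) says that the collective spin undergoes OAT at the renormalized rate $\kappa$ for all $\Gamma t\ll N$. The anisotropy need not be small. The exponent in Eq. (9) is the best possible for this class, which contains OAT itself [7]. At fixed $R$ and $\sqrt N\ll\kappa t\ll N$, the quantum Fisher information reaches $[1+o(1)]N^2/2$.

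Up to a constant, $-H_\lambda$ has the form (7) with

$$K_{ij}=-2\lambda\chi_{ij},\qquad G_{ij}-K_{ij}=2J_{ij}+\tfrac23(1+2\lambda)\chi_{ij}.$$

The overall sign only reverses $S^y$, because $H$ and $\psi$ are real. By Eq. (2), Result 2 therefore applies for every $-\tfrac12\le\lambda<0$, with $R\le C/(|\lambda|\nu)$. The $N^{-2/3}$ scaling also survives thermal averaging over mode configurations.

Result 2 further covers Kac-normalized couplings $r^{-\alpha}$ with $\alpha<d/2$ and $0\le J^z/J^\perp<1$, on a cubic lattice with any fixed filling fraction. For these models it proves the scaling predicted in Refs. [13,16].

In summary, global pulses give the sideband simulator a provably sharp DPT and OAT-limited squeezing. These results concern the spin model with ideal fast pulses. They do not cover the unpulsed experiment, mode-changing collisions or atom loss. We have not shown that the jump in $z_*$ is unique, or that the infinite-time average is nonanalytic. Our constants are not optimized, so Eq. (9) is a scaling law and does not predict the squeezing at $N\sim10^5$.

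---

# Supplemental Materials

Positive constants $C$ and $c$ may change from line to line. Coupling matrices have zero diagonal. For a matrix $T$ we write $\|T\|^2=\sum_{ij}T_{ij}^2$.

## I. Spin model and overlap integrals

Here we derive Eq. (2), using the generating-function approach to Hermite integrals [19]. Let $\phi_n$ be the oscillator eigenfunctions, and let $a_k=\binom{2k}{k}4^{-k}$, with $a_k=0$ for $k<0$.

The recursion $(k+1)a_{k+1}=(k+\tfrac12)a_k$ shows that $a_k$ and $(k+1)a_k^2$ decrease. It also shows that $ka_k^2$, $(k+\tfrac12)a_k$ and $a_{k+1}/a_k$ increase. Finally, $\sum_ka_ks^k=(1-s)^{-1/2}$ gives $\sum_ka_ka_{n-k}=1$.

Mehler's formula and the identity $\partial_X\sum_{k\le n}\phi_k^2=-\sqrt{2(n+1)}\,\phi_n\phi_{n+1}$ give

$$\sum_ns^n\phi_n^2=\frac{e^{-X^2(1-s)/(1+s)}}{\sqrt{\pi(1-s^2)}},\qquad \sum_ns^n\sqrt{n+1}\,\phi_n\phi_{n+1}=\frac{\sqrt2X}{1+s}\sum_ns^n\phi_n^2 .$$

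Define $v(n,m)=\sqrt{2\pi}\int\phi_n^2\phi_m^2$ and $v_{\rm ex}(n,m)=\sqrt{2\pi}\int\phi_n\phi_{n+1}\phi_m\phi_{m+1}$. Gaussian integration shows that $v$ has generating function $[(1-s)(1-t)(1-st)]^{-1/2}$. For $\sqrt{(n+1)(m+1)}\,v_{\rm ex}$ there is an extra factor $1/[2(1-st)]$. Thus

$$v(n,m)=\sum_ka_ka_{n-k}a_{m-k},\qquad v_{\rm ex}(n,m)=\frac{\sum_k(k+\frac12)a_ka_{n-k}a_{m-k}}{\sqrt{(n+1)(m+1)}}.\tag{S1}$$

Let $v^X,v^Y$ be the transverse overlaps of atoms $i,j$, and let $n\le m$ be their $Z$ quantum numbers. The couplings of Ref. [1], symmetrized in $i$ and $j$, are $J_{ij}=U_0v^Xv^Yv_{\rm ex}$ and $\chi_{ij}=U_0v^Xv^Y\hat\chi$, where

$$\hat\chi=\frac{a_{\uparrow\uparrow}}{a_{\uparrow\downarrow}}v(n{+}1,m{+}1)+\frac{a_{\downarrow\downarrow}}{a_{\uparrow\downarrow}}v(n,m)-\frac{v(n{+}1,m)+v(n,m{+}1)}2-v_{\rm ex}.$$

The scattering lengths $a_{\uparrow\uparrow},a_{\uparrow\downarrow},a_{\downarrow\downarrow}$ are $94.55$, $98.09$ and $100.76$ Bohr radii [1].

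### Size of the overlaps

Put $D=m-n$. Equation (S1) gives $v(n,m)\ge a_m$. For an upper bound, split the sum at $k=m/2$ and use $a_{\lceil m/2\rceil}\le\sqrt2a_m$ and $a_j\le(j+1)^{-1/2}$:

$$v(n,m)\le\sqrt2a_m\Big(1+\sum_{j\le n}a_ja_{D+j}\Big)\le\sqrt2a_m\Big(3+\ln\frac{m+1}{D+1}\Big).\tag{S2}$$

Equations (S1) and (S2) imply, respectively,

$$\sum_{m<L}v(n,m)\le\sum_{j<L}a_j\le2\sqrt L,\qquad \sum_{n,m<L}v(n,m)^2\le CL.\tag{S3}$$

### Sign of the Ising coupling

Let $\mathbb E$ denote the average over $0\le k\le n$ with weights $a_ka_{n-k}$. Put $r=m-k$ and $p=(k+\tfrac12)/(n+1)$, so that $\mathbb Ep=\tfrac12$. By the recursion, raising $n$ by one is equivalent to raising $k$ by one with probability $p$. Therefore

$$\begin{aligned}v(n,m)&=\mathbb E\,a_r,& v(n{+}1,m)&=\mathbb E[pa_{r-1}+(1-p)a_r],\\ v(n,m{+}1)&=\mathbb E\,a_{r+1},& v(n{+}1,m{+}1)&=\mathbb E[pa_r+(1-p)a_{r+1}].\end{aligned}$$

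Also $0<v_{\rm ex}\le\mathbb E[pa_r]$. In particular, both $v_{\rm ex}$ and $v(n{+}1,m{+}1)$ are at most $v(n,m)$.

Let $\hat\chi_0$ be the value of $\hat\chi$ for equal scattering lengths. Substitution gives

$$\hat\chi_0\ge\tfrac12\mathbb E[(1-p)(a_r+a_{r+1})]-\tfrac12\mathbb E[p\,d_r],\qquad d_r=a_{r-1}-2a_r+a_{r+1}.$$

The first term is at least $a_{m+1}/2$. For the second, note that $d_0<0$ and $d_r=3a_r/[2(2r-1)(r+1)]$ for $r\ge1$. Moreover $pa_k\le a_{n+1}$, and comparison with a telescoping sum gives $\sum_{j\ge1}[(2j+1)(j+2)]^{-1}<\tfrac13$.

Set $j=n-k$, so that $r=D+j$. For $D\ge1$,

$$\tfrac12\mathbb E[p\,d_r]\le\tfrac34a_{n+1}a_D\sum_{j\ge0}\frac{a_j}{(2j+1)(j+2)}\le\tfrac12a_{n+1}a_D\le\tfrac13a_{m+1}.$$

The last step holds because $a_{i+l}/(a_ia_l)$ increases in both indices and equals $3/2$ at $i=l=1$. For $D=0$ the same quantity is at most

$$\tfrac3{16}a_{n+1}\sum_{j\ge1}\frac1{(2j-1)(j+1)}<\tfrac13a_{m+1}.$$

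Hence $\hat\chi_0\ge a_{m+1}/6$ for all $n\le m$.

For $^{87}$Rb we have $a_{\downarrow\downarrow}>a_{\uparrow\downarrow}$ and $2-(a_{\uparrow\uparrow}+a_{\downarrow\downarrow})/a_{\uparrow\downarrow}<0.00887$. Using Eq. (S2), for $m<1000$,

$$\hat\chi\ge\hat\chi_0-0.00887\,v(n{+}1,m{+}1)\ge a_{m+1}\Big[\tfrac16-0.01255\big(3+\ln(m+2)\big)\Big]\ge\frac{a_{m+1}}{25}.$$

Since $a_L\ge1/(2\sqrt L)$, this proves the lower bound on $\chi_{ij}$ in Eq. (2).

Finally, $J_{ij}+\chi_{ij}\le3U_0v^Xv^Yv(n,m)$. Occupied modes are distinct, so sums over atoms are bounded by sums over all modes. Equation (S3) then gives the remaining bounds in Eq. (2).

## II. Excitations outside the Dicke manifold

Define the magnon number $M$ by $\mathbf S^2=(\tfrac N2-M)(\tfrac N2-M+1)$. Then

$$\sum_{i<j}\big(\tfrac14-\mathbf S_i\cdot\mathbf S_j\big)=\tfrac12M(N+1-M)\ge\tfrac14NM.\tag{S4}$$

To bound a rotation-invariant operator in the sector $M=k$, it suffices to consider highest-weight states. These have exactly $k$ spins down. Let $n_i=\tfrac12-S_i^z$.

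**One-body operators.** For real $u$ with $\sum_iu_i=0$, put $F^a[u]=\sum_iu_iS_i^a$. Then

$$\sum_{a=x,y,z}F^a[u]^2\le\|u\|^2\big(2M+\tfrac12\big).\tag{S5}$$

Indeed, the left side is rotation invariant and equals $(\sum_iu_in_i)^2+F^-F^++\sum_iu_i^2S_i^z$. On states with $k$ spins down, Cauchy–Schwarz bounds each of the first two terms by $k\|u\|^2$. The third is at most $\|u\|^2/2$.

**Two-body operators.** Let $T$ be real with zero diagonal, and let $T_\Sigma=\sum_{ij}T_{ij}$. Let $\mathbf r$ and $\mathbf c$ be its vectors of row and column sums, with the mean subtracted. Then $\|\mathbf r\|,\|\mathbf c\|\le\sqrt N\|T\|$ and $|T_\Sigma|\le N\|T\|$. With $T^\circ$ the projection of $T$ onto matrices with zero row and column sums,

$$\sum_{ij}T_{ij}S_i^aS_j^b=Q^{ab}+\frac{F^a[\mathbf r]S^b+S^aF^b[\mathbf c]}N+\frac{T_\Sigma}{N^2}S^aS^b,\qquad Q^{ab}=\sum_{ij}T^\circ_{ij}S_i^aS_j^b .\tag{S6}$$

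We claim that for every vector $\varphi$,

$$\|Q^{ab}\varphi\|\le C\|T\|\,\|(M+1)\varphi\|.\tag{S7}$$

Since $\sum_{ab}Q^{ab\dagger}Q^{ab}$ is rotation invariant, we may take $\varphi$ normalized with $k$ spins down. The vanishing row and column sums let us replace each $S_i^z$ by $-n_i$. The diagonal terms are harmless, because $\sum_i|T^\circ_{ii}|\le3\|T\|$.

Each off-diagonal sum has one of the forms $E_iE'_j$, $E_i^\dagger E_j'^\dagger$ or $E_i^\dagger E'_j$, with $E,E'\in\{n,S^+\}$. We have

$$\sum_i\|E_i\varphi\|^2=k,\qquad \sum_{i\ne j}\|E_iE'_j\varphi\|^2\le k^2 .$$

Cauchy–Schwarz bounds the first form by $k\|T\|$. Taking adjoints bounds the second by $(k+2)\|T\|$. A matrix element of the third form is at most $\sum_{ij}|T^\circ_{ij}|\,\|E_i\varphi'\|\,\|E'_j\varphi\|\le(k+1)\|T\|$, where $\varphi'$ is normalized with at most $k+1$ spins down. This proves Eq. (S7).

## III. Dynamical phases and the critical point

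### Energy balance

In this section $\delta$ lies in a bounded interval, and constants may depend on the parameters listed in Result 1. Put $\tau=\lambda t$ and $\sigma^2=N^{-1}\sum_i|\mathbf s_i-\mathbf s|^2=1-|\mathbf s|^2$.

Equation (4) conserves $\mathcal D+\lambda\mathcal U$, where

$$\mathcal D=\frac1{4N}\sum_{ij}g_{ij}|\mathbf s_i-\mathbf s_j|^2\ge\frac{\Delta\sigma^2}2,\qquad \mathcal U=-\frac1{2N}\sum_{ij}\chi_{ij}z_iz_j-\frac1N\sum_i(\Omega_ix_i-\delta_iz_i).$$

The corresponding LMG energy is $h(\mathbf s)=-\tfrac12N\chi z^2-\Omega x+\delta z$, with initial value $h_0=-N\chi/2-\delta$. The exchange torques cancel in the sum over $i$. Replacing each $\mathbf s_i$ by $\mathbf s$ and using the bounds by $\Lambda$ gives

$$|\mathcal U-h(\mathbf s)|\le C\sigma,\qquad \Big|\frac{d\mathbf s}{d\tau}+\nabla h\times\mathbf s\Big|\le C\sigma.\tag{S8}$$

Energy conservation now reads $\Delta\sigma^2/2\le\lambda(h_0-h+C\sigma)$. Consequently, at all times,

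$$\sigma\le C\sqrt\lambda,\qquad h(\mathbf s)\le h_0+C\lambda.\tag{S9}$$

Equation (S8) also gives $|dh/d\tau|\le C\sigma$. The running maximum $\bar\sigma$ of $\sigma$ therefore obeys $\bar\sigma^2\le C\lambda(1+\tau)\bar\sigma$, so

$$\sigma\le C\lambda(1+\tau),\qquad |h-h_0|\le C\lambda(1+\tau)^2.\tag{S10}$$

Define $w_\pm(z)=-\tfrac12N\chi z^2+\delta z\pm\Omega\sqrt{1-z^2}$. Then $h\ge w_-(z)$, and

$$h_0-w_-=(1+z)\,[q(z)-\delta],\qquad \Omega^2y^2=(h-w_-)(w_+-h)-\Omega^2\sigma^2.\tag{S11}$$

The function $q$ decreases on $(-1,z_c)$ and has a nondegenerate minimum at $z_c$.

At $\delta=\delta_c$, let $z_f\le1$ be the first zero above $z_c$ of $(h_0-w_-)(w_+-h_0)$. It exists because this product equals $-4\delta^2$ at $z=1$. The ratio $(w_+-h_0)/(1+z)$ decreases in $z$ and is positive at $z_c$. Hence both factors are positive on $(-1,z_f)$, apart from the double zero of the first at $z_c$.

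### Derivation of Result 1

*(a)* Reaching $z=z_c$ requires $h-h_0\ge(1+z_c)(\delta-\delta_c)$. This contradicts Eq. (S9) once $\delta-\delta_c\ge C\lambda$ with $C$ large enough.

*(b)* Put $\gamma=\delta_c-\delta$, fix $z_0\in(-1,z_c)$, and let $I=[z_0,z_f-\eta]$. For small $\gamma$,

$$(h_0-w_-)(w_+-h_0)\ge c\,[\gamma+(z-z_c)^2]\quad\text{on }I.$$

By Eq. (S8) and Grönwall's inequality, the trajectory reaches $z_0$ with $y>0$ in bounded time.

Consider times $\tau\le C_1\ln(1/\gamma)$. If $\gamma\ge C_2\lambda\ln^2\lambda$ with $C_2$ large, the errors (S10) change $\Omega^2y^2$ by at most $c\gamma/2$. Thus $y$ cannot vanish while $z\in I$, and

$$\frac{dz}{d\tau}=\Omega y+O(\sigma)\ge c\sqrt{\gamma+(z-z_c)^2}.$$

The interval is crossed in a time $O(\ln(1/\gamma))$. This lies within the times considered if $C_1$ is chosen large enough, before $C_2$ is fixed.

*(c)* Let $W=h_0-w_-$, evaluated at $\delta_c$. Choose $z_1\in(z_c,z_c+\eta)$ so close to $z_c$ that $W'(z_1)>0$ and $W(z)>W(z_1)$ on $(z_1,z_f-\eta/2]$.

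If (c) failed, there would be a sequence of systems with $\lambda\to0$, $\delta\to\delta_c$ and $z_*\in(z_c+\eta,z_f-\eta)$. In each system take the first time at which $z=z_1$, where $dz/d\tau\ge0$. By Eqs. (S8) and (S9), a subsequence of these points converges to a unit vector with

$$z=z_1,\qquad y\ge0,\qquad w_-(z_1)\le h\le h_0 .$$

Follow the exact LMG orbit from this vector. Both factors in Eq. (S11) are positive on $(z_1,z_f-\eta/2]$, and any zero at $z_1$ is simple. The orbit therefore reaches $z_f-\eta/2$ in finite time.

Over that time the true trajectories converge to this orbit, by Eqs. (S8) and (S9) and Grönwall's inequality. Eventually $z_*>z_f-\eta$, a contradiction.

*Time averages.* For $\delta\ne\delta_c$, the component of $\{h=h_0\}$ on the unit sphere through the south pole is a closed curve without fixed points. For $\Omega\tau\ll\lambda^{-1/2}$, Eq. (S10) keeps the trajectory within $o(1)$ of this curve. Applying Grönwall's inequality to each period shows that the average of $z$ over many periods converges to its LMG value.

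### Quantum lifetime of the ferromagnetic phase

Up to a constant, minus the driven Hamiltonian is $\mathcal H=\mathcal H_0+\lambda\mathcal V$. Here $\mathcal H_0=\sum_{i\ne j}g_{ij}(\tfrac14-\mathbf S_i\cdot\mathbf S_j)\ge\Delta M/2$. The collective part of $\mathcal V$ is $\bar{\mathcal V}=-\chi(S^z)^2-\Omega S^x+\delta S^z$.

Equations (S5)–(S7) give $\|(\mathcal V-\bar{\mathcal V})\varphi\|\le C\sqrt N\,\|(M+1)^{1/2}\varphi\|$, and hence

$$\lambda(\mathcal V-\bar{\mathcal V})\ge-\tfrac12\Delta(M+1)-C\lambda^2N .$$

Put $Z=2S^z/N$. The ladder matrix elements give $S^x\le\sqrt{\mathbf S^2-(S^z)^2}\le\tfrac N2\sqrt{1-Z^2}+\sqrt N$. With the initial energy $E_0=\lambda Nh_0/2$,

$$\mathcal H-E_0\ge\tfrac12\lambda N\,[w_-(Z)-h_0]-C(\lambda^2N+\lambda\sqrt N+1).$$

Fix $\delta>\delta_c$. For small $\lambda$ and large $N$, the right side is at least $c\lambda N$ on an interval around $z_c$. Let $\theta(Z)$ be a smooth cutoff supported in this interval and equal to one near $z_c$.

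The evolving state $\varphi$ satisfies $\|(\mathcal H-E_0)\varphi\|\le C\lambda\sqrt N$, since this norm is conserved. Only the drive changes $S^z$, so $\|[\theta,[\theta,\mathcal H]]\|\le C\lambda/N$. For Hermitian operators $A$ and $H$ we have the identity

$$\mathrm{Re}\langle A^2\varphi,H\varphi\rangle=\langle A\varphi,HA\varphi\rangle+\tfrac12\langle\varphi,[A,[A,H]]\varphi\rangle.\tag{S12}$$

With $A=\theta$ it gives $c\lambda N\|\theta\varphi\|^2\le C\lambda\sqrt N\|\theta\varphi\|+C\lambda/N$. Thus $\|\theta\varphi\|^2\le C/N$.

Now let $\Theta(Z)$ be a smooth step that rises from 0 to 1 just below $z_c$, well inside the region $\theta=1$. Then $|d\langle\Theta\rangle/dt|\le C\lambda\|\theta\varphi\|^2$, which proves Eq. (6).

## IV. Spin squeezing

Constants are universal in this section, except in the final subsection. Put $A_{ij}=G_{ij}-K_{ij}\ge0$.

### Bound on the magnon number

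The Hamiltonian (7) is the sum of a nonnegative Heisenberg term with couplings $A_{ij}$ and the term

$$H_{XY}[K]=\sum_{i<j}K_{ij}\big(\tfrac14-S_i^xS_j^x-S_i^yS_j^y\big).$$

Write $K_{ij}=\Delta/2N+K'_{ij}$. By Eq. (S4), the uniform part contributes at least $\Delta M/8-\Delta/16$.

For $K'$ we use Anderson's decomposition into stars [20]. Let $k_i=\sum_jK'_{ij}\ge\Delta/4$ and $\mathbf P_i=\sum_jK'_{ij}\mathbf S_j$. Then

$$H_{XY}[K']=\tfrac12\sum_i\Big[\tfrac14k_i-\tfrac12\big(S_i^+P_i^-+S_i^-P_i^+\big)\Big].$$

The operator $S_i^+P_i^-+S_i^-P_i^+$ has norm $\|P_i^+\|$. Since $\mathbf S_j\cdot\mathbf S_l\le\tfrac14$ for $j\ne l$,

$$P_i^-P_i^+\le\mathbf P_i^2+\tfrac12\sum_jK_{ij}'^2\le\tfrac14k_i^2+\sum_jK_{ij}'^2 .$$

Thus $\|P_i^+\|\le k_i/2+\sum_jK_{ij}'^2/k_i$. The extensive terms cancel, leaving $H_{XY}[K']\ge-\Gamma^2/\Delta$. Altogether,

$$H':=H+2\Gamma R\ge\Delta M/8.\tag{S13}$$

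Consider any state $\varphi=e^{-iHt}e^{i\beta S^z}\psi$. Conservation of $H$ and $S^z$ gives

$$\langle H\rangle=0,\qquad \|H\varphi\|^2=\tfrac1{16}\sum_{i<j}K_{ij}^2,\qquad \|(S^z)^2\varphi\|\le CN .$$

In particular, $\|H'\varphi\|\le3\Gamma R$.

To control $M^2$ we localize in the number of excitations, as is done for mean-field Bose gases [21]. The exchange term commutes with $M$. The Ising term $V=\sum_{i<j}K_{ij}S_i^zS_j^z$ has tensor rank at most two, so it changes $M$ by at most two. By Eqs. (S5)–(S7), its norm on the sector $M=k$, $S^z=m$ is at most $C\Gamma(k+1+m^2/N)$.

For $|k-k'|\le2$ we have $(\sqrt{k+1}-\sqrt{k'+1})^2\le4/(k+1)$. The double commutator of $\sqrt{M+1}$ with $H'$ is therefore bounded by $C\Gamma[1+(S^z)^2/N]$.

Apply Eq. (S12) with $A=\sqrt{M+1}$ and use Eq. (S13). For $\mu=\|(M+1)\varphi\|$ we obtain $3\Gamma R\mu\ge\Delta(\mu^2-1)/16-C\Gamma$. Hence, uniformly in $t$, $\beta$ and $N$,

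$$\|(M+1)\varphi\|\le CR^2.\tag{S14}$$

### Effective one-axis twisting

Let $K_i=\sum_jK_{ij}\ge\Delta/2$. The matrix $\mathcal B$ is the graph Laplacian of $A$ plus $\mathrm{diag}(K_i)$, so $\mathcal B\ge\Delta/2$. Define $f=\kappa\mathcal B^{-1}\mathbf 1$. It minimizes $f^T\mathcal Bf/N$ subject to $\sum_if_i=N$, and the minimum is $\kappa$.

This gives $\Delta/2\le\kappa\le\mathbf 1^T\mathcal B\mathbf 1/N\le\Gamma$ and $\|f-\mathbf 1\|^2\le\|f\|^2\le2RN$. Evaluating $\mathcal Bf=\kappa\mathbf 1$ at the smallest and largest entries of $f$ gives $0<f_i\le2R$.

For the weighted spin $S_f^+=\sum_if_iS_i^+$, direct calculation gives

$$[H,S_f^+]=\sum_{ij}T_{ij}S_i^+S_j^z,\qquad T_{ij}=G_{ij}f_j-A_{ij}f_i,\qquad\|T\|\le2R\Gamma .$$

Every column sum of $T$ equals $(\mathcal Bf)_j=\kappa$, which is the reason for this choice of $f$. The term $S^+F^z[\mathbf c]/N$ in Eq. (S6), which could be of order $\sqrt N$, therefore vanishes. What remains is

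$$[H,S_f^+]=\frac\kappa NS_f^+S^z+\mathcal W,\qquad \mathcal W=Q^{+z}+\frac1NF^+[\mathbf r-\kappa(f-\mathbf 1)]\,S^z .$$

Equations (S5), (S7) and (S14) give

$$\|\mathcal W\varphi\|\le CR\Gamma\,\big\|\big(M+1+(S^z)^2/N\big)\varphi\big\|\le CR^3\Gamma .$$

Since $S^z$ is conserved, the Heisenberg equation integrates to

$$S_f^+(t)=S_f^+e^{i\kappa tS^z/N}+i\int_0^t\mathcal W(t')\,e^{i\kappa(t-t')S^z/N}dt'.$$

Acting on $\psi$, the integral has norm at most $CR^3\Gamma t$. By Eqs. (S5) and (S14), replacing $S_f^+$ by $S^+$ on both sides costs at most $CR^{3/2}\sqrt N$. This proves Eq. (8) for $S^+$.

A $\pi$ rotation about $x$ preserves $H$ and, up to a phase, $\psi$. It yields Eq. (8) for $S^-$, and it also shows that $\langle S^y\rangle=\langle S^z\rangle=0$.

### Squeezing and Fisher information

Put $\alpha=\kappa t/N$, and let $\epsilon$ be the right side of Eq. (8). Since $S^\pm\psi=(N/2\pm S^z)\psi$, we have, up to vectors of norm $\epsilon$,

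$$\begin{aligned}S^x(t)\psi&\simeq e^{-i\alpha}\big[\tfrac N2\cos\alpha S^z+iS^z\sin\alpha S^z\big]\psi,\\ S^y(t)\psi&\simeq e^{-i\alpha}\big[\tfrac N2\sin\alpha S^z-iS^z\cos\alpha S^z\big]\psi.\end{aligned}\tag{S15}$$

Take $\kappa t=N^{1/3}$ and $N\ge CR^{15}$. Then $\Gamma t\le2RN^{1/3}$, so $\epsilon\le CR^{3/2}\sqrt N$.

We use $|\sin u-u|\le|u|^3/6$ and the binomial moments $\|(S^z)^l\psi\|\le CN^{l/2}$ for $l\le3$. These give

$$\big\|\big(S^y(t)-\tfrac12\kappa tS^z\big)\psi\big\|\le C\Big(\sqrt N+\frac{(\kappa t)^3}{\sqrt N}\Big)+\epsilon\le CR^{3/2}\sqrt N.\tag{S16}$$

The same estimates give $\|(S^x(t)-N/2)\psi\|\le CN^{2/3}$, so $\langle S^x\rangle\ge N/4$.

By Eq. (S16), the spin component along $\hat z-2\hat y/(\kappa t)$ has variance at most $CR^3N^{1/3}$. Inserting this in $\xi^2=N\min_\perp\mathrm{Var}(S^\perp)/\langle S^x\rangle^2$ proves Eq. (9).

At general times, Eq. (S15) and $\langle\cos2\alpha S^z\rangle=\cos^N\alpha$ give the quantum Fisher information for rotations about $y$:

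$$4\,\mathrm{Var}\,S^y=\tfrac12N^2(1-\cos^N\alpha)+O(N\epsilon).$$

This is the estimate quoted in the main text.

### Average over thermal configurations

Constants now depend on $\lambda$ and $\nu$. We draw the $N$ distinct modes with Boltzmann weights. Their occupations are then independent Bernoulli variables conditioned on having sum $N$.

For such a distribution, Pemantle and Peres [22] proved that any function $F$ that is 1-Lipschitz in Hamming distance obeys

$$\Pr(|F-\mathbb EF|\ge a)\le2e^{-a^2/8N}.$$

Moving one atom changes only the couplings of that atom. The variational formula for $\kappa$, the bound $f_i\le2R$ and the row bound in Eq. (2) show that $\kappa$ changes by at most $C\rho/N$. Therefore $\mathrm{Var}\,\kappa\le C\rho^2/N$.

Choose the common time $t=N^{1/3}/\bar\kappa$, with $\bar\kappa=\mathbb E\kappa$. Every configuration has $c\le\kappa/\bar\kappa\le C$, so Eq. (S16) and $\langle S^x\rangle\ge N/4$ still hold for large $N$. Thus

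$$\Big\|\Big(S^z-\frac{2S^y(t)}{\bar\kappa t}\Big)\psi\Big\|\le CN^{1/6}+\frac{\sqrt N}2\Big|1-\frac\kappa{\bar\kappa}\Big|.$$

The second term has mean square $O(1)$. The thermal mixture therefore also satisfies $\xi^2\le CN^{-2/3}$, with a single evolution time and a single measurement axis.

## References

[1] A. Chu, J. Will, J. Arlt, C. Klempt, and A. M. Rey, arXiv:2004.01282.

[2] C. Deutsch *et al.*, Phys. Rev. Lett. **105**, 020401 (2010).

[3] S. Smale *et al.*, Sci. Adv. **5**, eaax1568 (2019).

[4] J. Marino, M. Eckstein, M. S. Foster, and A. M. Rey, Rep. Prog. Phys. **85**, 116001 (2022).

[5] J. A. Muniz *et al.*, Nature **580**, 602 (2020).

[6] D. J. Wineland *et al.*, Phys. Rev. A **46**, R6797 (1992).

[7] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[8] A. M. Rey, L. Jiang, M. Fleischhauer, E. Demler, and M. D. Lukin, Phys. Rev. A **77**, 052305 (2008).

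[9] P. He *et al.*, Phys. Rev. Research **1**, 033075 (2019).

[10] J. S. Waugh, L. M. Huber, and U. Haeberlen, Phys. Rev. Lett. **20**, 180 (1968).

[11] S. Geier *et al.*, Science **374**, 1149 (2021).

[12] M. A. Perlin, C. Qu, and A. M. Rey, Phys. Rev. Lett. **125**, 223401 (2020).

[13] T. Comparin, F. Mezzacapo, and T. Roscilde, Phys. Rev. A **105**, 022625 (2022).

[14] T. Roscilde, T. Comparin, and F. Mezzacapo, Phys. Rev. Lett. **131**, 160403 (2023).

[15] M. Block *et al.*, arXiv:2301.09636.

[16] A. Solfanelli, A. Smerzi, P. Zoller, and N. Defenu, arXiv:2605.03032.

[17] S. E. Begg, B. K. Ghosh, C. Zu, C. Zhang, and M. Kolodrubetz, arXiv:2601.10703.

[18] A. Duha, L. Cartwright, and T. Bilitewski, arXiv:2611.35113.

[19] W.-M. Wang, arXiv:0901.3970.

[20] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[21] M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

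[22] R. Pemantle and Y. Peres, Combin. Probab. Comput. **23**, 140 (2014); arXiv:1108.0687.
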